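\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thmmain}{Theorem}
\newtheorem*{thmA}{Theorem \ref{structure}}
\newtheorem*{thmB}{Theorem \ref{criterion}}
\newtheorem*{thmC}{Theorem \ref{real}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\mathsf T}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Cubic fourfolds of discriminant 14 over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

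\begin{abstract}
Bolognesi, Russo and Staglian\`o proved that a smooth complex cubic fourfold with an algebraic class $T$ such that $T^2=10$ and $T\cdot h^2=4$ is rational. We determine the fields over which this statement holds, with $T$ Galois invariant: they are exactly the fields over which every smooth conic has a rational point. These include all algebraically closed fields and all finite fields, in every characteristic. Over any field, such a cubic becomes rational after an extension of degree at most two, and it is universally $\CH_0$-trivial if and only if $T$ is the class of a cycle defined over the ground field. Over the real numbers it is rational if and only if its real locus is connected.
\end{abstract}

\maketitle

\section*{Introduction}

It is an old problem to decide which smooth cubic hypersurfaces in $\p^5$ are rational. Over $\mathbb C$ the known examples lie on the divisors $\mathcal C_d$ of the moduli space introduced by Hassett \cite{Ha}. The most classical one is $\mathcal C_{14}$. It consists of the cubics with an algebraic class $T$ such that $T^2=10$ and $T\cdot h^2=4$, where $h$ is the hyperplane class. Its general member contains a quartic scroll and is Pfaffian, and either property implies rationality, see \cite{Fa,BD}.

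Bolognesi, Russo and Staglian\`o \cite{BRS} proved that \emph{every} member of $\mathcal C_{14}$ is rational. Auel \cite{Au} gave a second proof, by showing that every member is Pfaffian or contains two disjoint planes. Kontsevich and Tschinkel \cite{KT} proved that rationality specializes in smooth families in characteristic zero. Together with the constructions of Russo and Staglian\`o \cite{RS1,RS2}, this extends the result to $\mathcal C_{26}$, $\mathcal C_{38}$ and $\mathcal C_{42}$. In the other direction, the very general cubic fourfold is irrational \cite{KKPY}. By the recent preprint \cite{OAI}, so is the very general member of $\mathcal C_d$ for all large admissible $d$.

These results on cubic fourfolds are stated over $\mathbb C$, and two difficulties appear over other fields. In positive characteristic one has neither the Hodge theory used in \cite{Au} nor the weak factorization used in \cite{KT}. Over a non-closed field, the scrolls and the Pfaffian matrix need not be defined over the field. In this paper we find the exact range of validity of the theorem of \cite{BRS}.

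Let $X\subset\p^5_k$ be a smooth cubic over a field $k$. A \emph{marking} of $X$ is a numerical class $T$ of $2$-cycles on $X_{\bar k}$, fixed by $\operatorname{Aut}(\bar k/k)$, with $T^2=10$ and $T\cdot h^2=4$. We call $X$ \emph{marked} if a marking is given. Rationality always means rationality over the field under consideration.

\begin{thmmain}
For a field $k$ of any characteristic, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] every marked cubic fourfold over $k$ is rational;
\item[\rm(ii)] every marked cubic fourfold over $k$ is stably rational;
\item[\rm(iii)] every smooth conic over $k$ has a rational point.
\end{enumerate}
\end{thmmain}

Thus the theorem of \cite{BRS} holds over all separably closed fields, all finite fields and all function fields of curves over algebraically closed fields, including characteristics $2$ and $3$. It fails over $\mathbb Q$, $\mathbb Q_p$, $\mathbb R$ and $\mathbb C(s,t)$. The positive part comes from the following description of marked cubics, which over $\mathbb C$ recovers Auel's dichotomy.

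\begin{thmA}
A marked cubic fourfold over any field $k$ either contains a Galois stable pair of disjoint planes, or is defined by the determinant of a $3\times3$ Hermitian matrix of linear forms over a quaternion algebra $Q$. In the first case it is rational. In the second case it is rational over every field which splits $Q$.
\end{thmA}

In particular a marked cubic is rational over a separable extension of degree at most two. When $Q$ is a division algebra there can be an obstruction to rationality over $k$.

\begin{thmB}
For a marked cubic fourfold $(X,T)$ over any field $k$, the following are equivalent: $T$ is the class of a cycle defined over $k$; $X$ is rational over an extension of odd degree; $X$ is universally $\CH_0$-trivial.
\end{thmB}

For every quaternion division algebra we construct smooth cubics for which these conditions fail. Over $\mathbb R$ we obtain a complete criterion for each single cubic.

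\begin{thmC}
A marked cubic fourfold $X$ over $\mathbb R$ is rational if and only if $X(\mathbb R)$ is connected.
\end{thmC}

Over a general field we do not decide whether the conditions of Theorem \ref{criterion} imply rationality. They amount to the existence of a point of odd degree on a K3 surface $S$ attached to $X$. We prove rationality when this degree is $1$, and in characteristic zero when it is $3$, $5$ or $7$. The discriminants $26$, $38$ and $42$ are not treated here.

\subsection*{Description of the contents}
Section 1 collects facts on Pfaffian cubics and their twisted forms, and checks that three classical constructions work over any field. In Section 2 we lift a marked cubic to characteristic zero, study the limit of the Pfaffian bundle, and descend to the ground field. Section 3 treats the case of a division algebra. Section 4 contains the irrational examples and the proof of the main Theorem.

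\section{Preliminary results}

Cubic fourfolds are smooth, $k^s\subset\bar k$ are a separable and an algebraic closure of $k$, and $\p(V)$ is the space of lines in $V$. By the Grothendieck--Lefschetz theorem, $\Pic(X_{\bar k})=\Z h$.

\subsection{Pfaffian cubics}
Let $V$ be a vector space of dimension $6$ and let $W\subset\Lambda^2V^*$ be a $6$-dimensional space of alternating forms. Put
$$X=\{\Pf=0\}\subset\p(W),\qquad S=\{U\in G(2,V)\;:\;\omega|_U=0\text{ for all }\omega\in W\}.$$
The differential of $\Pf$ vanishes at the forms of rank $2$. At a form $\omega$ of rank $4$ it is, up to a nonzero scalar, the restriction to $\ker\omega$. Hence
\begin{equation}\label{sing}
\omega\in\operatorname{Sing}X\iff \operatorname{rk}\omega=2,\ \text{ or }\ \operatorname{rk}\omega=4\text{ and }\ker\omega\in S.
\end{equation}
Assume that $X$ is smooth. The hyperplane $\omega$ is tangent to $G(2,V)$ at $U$ if and only if $U\subset\ker\omega$. So $S$ is a transverse linear section of $G(2,V)$, that is, a K3 surface of degree $14$. Its tautological bundle $\U$ has $c_2(\U)=\deg G(2,5)=5$.

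The kernels $E_\omega$ form a rank two bundle $E\subset V\otimes\OO_X$, and on $\p(W)$ we have
\begin{equation}\label{res}
0\to V\otimes\OO(-1)\to V^*\otimes\OO\to E^*\to0.
\end{equation}

A sheaf $\F$ on an $n$-dimensional projective variety is \emph{Ulrich} if $H^*(\F(-j))=0$ for $1\le j\le n$. Then $H^i(\F(t))=0$ for $0<i<n$, for $i=0$ and $t<0$, and for $i=n$ and $t\ge-n$. The rank two Ulrich sheaves on a cubic fourfold are the cokernels of the $6\times6$ matrices of linear forms whose determinant is the square of an equation, see \cite[Section 2]{ES} and \cite{Be}. They are locally free with $c_1=2h$, and they are $\mu$-stable because $H^0(\F(-1))=0$. So a nonzero map between two of them is an isomorphism. In particular $E^*\simeq E(2)$ is such a bundle.

\begin{lemma}\label{rigid}
The class $T=3h^2-c_2(E)$ is a marking, and $\Ext^1(E,E)=0$. If a second Pfaffian representation of $X$, with kernel bundle $E'$, gives the same marking, then $E'\simeq E$.
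\end{lemma}

\begin{proof}
The bundle $E(1)$ has $c_1=0$ and $c:=c_2(E(1))=2h^2-T$. Riemann--Roch gives
$$\chi(E(1+t))=2\chi(\OO_X(t))-\Big(\frac{t^2+3t}2+\frac54\Big)\,c\cdot h^2+\frac{c^2}{12}.$$
This vanishes for $t=0,-1$. Hence $c\cdot h^2=2$ and $c^2=6$, that is, $T\cdot h^2=4$ and $T^2=10$. Likewise $\chi(E,E')=4-5\,c\cdot h^2+\frac43c^2=2$.

Put $\F=E^*$ and $\F'=E'^*$. Restricting \eqref{res} to $X$ gives
$$0\to\F(-3)\to\OO_X(-1)^6\to\OO_X^6\to\F\to0.$$
We have $\Ext^*(\F',\OO_X(j))=H^*(\F'(j-2))=0$ for $j=0,-1$. So Serre duality yields $\Ext^i(\F,\F')^*\simeq\Ext^{2-i}(\F',\F)$; this is the duality of Kuznetsov's K3 category \cite{Ku}. Therefore
$$2=\dim\Hom(\F,\F')+\dim\Hom(\F',\F)-\dim\Ext^1(\F,\F'),$$
and both assertions follow from stability.
\end{proof}

\begin{lemma}\label{gamma}
For $U\in S$, the locus $\Gamma_U=\{\omega\in X: U\cap E_\omega\ne0\}$ has dimension at most $2$, and $\dim(U\cap E_\omega)=1$ along it.
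\end{lemma}

\begin{proof}
The second claim follows from \eqref{sing}. The locus $\Gamma_U$ is defined by the $2\times2$ minors of $\omega:U\to(V/U)^*$. Since $\omega|_U=0$, the equation of $X$ lies in the ideal of these quadrics. A divisor of $X$ is cut out by a single form $g$. If it were contained in $\Gamma_U$, then $g$ would divide all the minors, and $X$ would be reducible.
\end{proof}

\subsection{Hermitian cubics}
Let $Q$ be a quaternion algebra over $k$, with conjugation $x\mapsto\bar x$ and norm $N$. Let $H_3(Q)$ be the $15$-dimensional space of $3\times 3$ matrices $\omega$ over $Q$ with $\omega_{ii}\in k$ and $\omega_{ji}=\bar\omega_{ij}$. For a column $u\in Q^3$, with conjugate transpose $u^*$, put $\omega(u)=u^*\omega u\in k$.

Over a splitting field, $Q^3$ becomes the space of pairs $u=(u',u'')$ of vectors in a $6$-dimensional space $V$, and $\omega(u)$ is an alternating bilinear form in $u',u''$. This identifies $H_3(Q)$ with $\Lambda^2V^*$ and the Moore determinant with the Pfaffian. It also identifies the free right submodules of rank $r$ with the subspaces of $V$ of dimension $2r$. The Galois group acts on $\p(V)$ and on $\Lambda^2V^*$ in a compatible way. So all our constructions with subspaces of $V$ (sums, kernels, orthogonals, incidence varieties) descend to $k$.

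Let $\p^n(Q)$ be the variety of rank one submodules of $Q^{n+1}$. It contains the affine space $Q^n$, so it is rational. The variety $\p^2(Q)$ is a form of $G(2,V)$. If we identify $H_3(Q)$ with its dual by the trace pairing, the Pl\"ucker embedding is $u\mapsto uu^*$.

\begin{defin}
A \emph{$Q$-Hermitian cubic} is a smooth cubic $X=\{\det=0\}\subset\p(W)$, where $W\subset H_3(Q)$ has dimension $6$. Its K3 surface $S\subset\p^2(Q)$ is the variety of common zeros of the forms in $W$.
\end{defin}

The bundle $E^{\oplus2}$ descends to $X$, as the kernel of $\omega$ in $Q^3\otimes\OO_X$. Hence $T=3h^2-c_2(E)$ is a marking of $X$ over $k$.

\subsection{Three classical constructions}
Over $\mathbb C$ the next statements are well known, see \cite{Fa,BD}. We give proofs which need no general choice, since $k$ may be finite.

\begin{prop}\label{classical}
A cubic fourfold $X$ over $k$ is rational in each of the following cases:
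\begin{enumerate}
\item[\rm a)] $X_{k^s}$ contains a Galois stable pair of disjoint planes;
\item[\rm b)] $X$ is Pfaffian over $k$;
\item[\rm c)] $X$ is $Q$-Hermitian and $S(k)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
a) In coordinates adapted to the planes $P_1,P_2$, the equation is a sum of two forms of bidegrees $(2,1)$ and $(1,2)$. Both are nonzero, because $X$ is smooth. So the two projections give a Galois equivariant birational map $X\dashrightarrow P_1\times P_2$. The target descends to $\p^2\times\p^2$ or to the Weil restriction of $\p^2$ from a quadratic extension, and both are rational.

b) For $0\ne u\in V$, the condition $\omega(u,\cdot)=0$ imposes at most five linear equations on $W$. So the fibers of $\p(E)\to\p(V)$ are nonempty linear spaces, and this morphism of fivefolds is birational. Take any $0\neq\varphi\in V^*=H^0(E^*)$. As a section of $E^*$ it vanishes in codimension at least two, since $H^0(E^*(-1))=0$. So the divisor $\{\varphi=0\}\subset\p(E)$ is integral and birational to $X$. Being integral, it is the strict transform of the hyperplane $\{\varphi=0\}\subset\p(V)$.

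c) Let $U\in S(k)$. The rule $\omega\mapsto U+E_\omega$ defines a morphism from $X\setminus\Gamma_U$ to the form $\p^1(Q)$ of $G(2,V/U)$. Let $\Lambda\supset U$ have dimension $4$. Vanishing on $\Lambda$ imposes at most five linear equations on $W$. A nonzero solution $\omega$ lies on $X$ and satisfies $E_\omega\subset\Lambda$. A form $\omega\in\Gamma_U$ vanishes only on a pencil of such $\Lambda$. So, by Lemma \ref{gamma}, for general $\Lambda$ no solution lies in $\Gamma_U$. The general fiber of our map is therefore a nonempty linear space. It is a point, and solving the linear equations gives the inverse map.
\end{proof}

\section{Equations of marked cubic fourfolds}

\subsection{Lifting to characteristic zero}
We follow Deligne's method for K3 surfaces \cite{De2}, applied to the variety $F$ of lines on $X$. In every characteristic $F$ is a smooth fourfold \cite{AK}.

\begin{lemma}\label{fano}
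We have $h^1(\OO_F)=0$ and $h^2(\OO_F)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the tautological bundle on $G=G(2,6)$. Put $\delta=\det\mathcal R$ and $D^a=(\operatorname{Sym}^a\mathcal R^*)^*$. The Koszul resolution of $\OO_F$ has terms $\Lambda^iD^3$ for $0\le i\le4$. Let $\mathcal L\subset\mathcal R$ and $\mathcal M=\mathcal R/\mathcal L$ be the tautological line bundles on $\p(\mathcal R)$. Relative duality gives
$$H^i(G,D^a\otimes\delta^b)=H^{i+1}(\p(\mathcal R),\mathcal L^{a+b+1}\otimes\mathcal M^{b-1}).$$
Now push forward along the $\p^4$-bundle $\p(\mathcal R)\to\p^5$. For $2\le b\le5$ we get zero. For $(a,b)=(3,0)$ we get $\Omega_{\p^5}(-3)$, which has no cohomology. For $(a,b)=(4,1)$ we get $\OO_{\p^5}(-6)$, so the cohomology of $D^4\otimes\delta$ is one-dimensional, in degree $4$.

Thus $D^3$ has no cohomology. Since $\Lambda^4D^3=\omega_G$, Serre duality gives the same for $\Lambda^3D^3$. The representation of $GL_2$ defining $\Lambda^2D^3$ has the character of $(D^4\otimes\delta)\oplus\delta^3$. Both $\Lambda^2D^3$ and $D^4\otimes\delta$ contain the simple module of highest weight $(5,1)$ once. Their other composition factors have highest weight $(4,2)$ or $(3,3)$. These two simple modules give bundles without cohomology, because $\delta^3$ and $D^2\otimes\delta^2$ have none. So $\Lambda^2D^3$ has the cohomology of $D^4\otimes\delta$. It follows that $h^i(\OO_F)$ is $1$ for $i=0,2,4$ and $0$ otherwise.
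\end{proof}

\begin{prop}\label{lift}
Let $(X,T)$ be a marked cubic over an algebraically closed field $k$. There are a discrete valuation ring $R$, with fraction field $K$ of characteristic zero and algebraically closed residue field $\kappa\supset k$, and a smooth cubic $\mathcal X$ over $R$ with special fiber $X_\kappa$, such that $\mathcal X_K$ is Pfaffian and its marking specializes to $T$.
\end{prop}

\begin{proof}
Let $O$ be $k$ in characteristic zero, and the Witt ring of $k$ in characteristic $p$. Lift the equation of $X$ to $O$ and add a variable to each coefficient. This gives a smooth cubic over $B=O[[t_1,\dots,t_{56}]]$, with a smooth family of varieties of lines.

Over $\mathbb C$, the incidence map $\alpha:H^4(X,\Z)\to H^2(F,\Z)$ is an isomorphism of Hodge structures. If $g$ is the Pl\"ucker class and $x$ is primitive, then $g^2\alpha(x)\alpha(y)=-6\,x\cdot y$, see \cite{BD}. Fix a prime $\ell$ invertible in $k$. Smooth and proper base change identifies the $\ell$-adic cohomology of all geometric fibers over $B$. So on each of them $\alpha$ is bijective and satisfies the same formula.

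Choose a cycle representing $T$, and let $L$ be the line bundle $\alpha(T)$ on $F$. By Lemma \ref{fano}, infinitesimal extensions of $L$ are unique and their obstruction space is one-dimensional. Hence, as in \cite[1.5 and 1.6]{De2}, $L$ extends over $B/(f)$ for a single element $f$ of the maximal ideal. Let $\mathfrak p$ be a minimal prime over $(f)$, so that its height is at most one. Let $X'$ be the geometric fiber at $\mathfrak p$.

The lines parametrized by the $1$-cycle $L\cdot g^2$ sweep out a $2$-cycle on $X'$. Its product with the primitive class $T_0=3T-4h^2$ is $-6\,T_0\cdot T\ne0$. In characteristic $p$, the algebraic classes of the geometric generic cubic fourfold are multiples of $h^2$ by Deligne's Noether--Lefschetz theorem \cite{De1}; for $p=2$ see also the examples in \cite{AA}. So $\mathfrak p\ne(p)$, and $X'$ has characteristic zero.

Descend $X'$ and $L$ to a subfield of $\mathbb C$. Then $T'=\alpha^{-1}(L)$ is an integral Hodge class, and its $\ell$-adic class specializes to that of $T$. So $X'$ lies in $\mathcal C_{14}$. This is an irreducible divisor in which the Pfaffian cubics are dense \cite{Ha,Be}. The ring $B$ is flat over the ring $\Z[a_1,\dots,a_{56}]$ of coefficients, so $\mathfrak p$ contracts to a prime of height at most one. Therefore $X'$ is the geometric generic member of $\mathcal C_{14}$. It is Pfaffian, and its lattice of algebraic classes is $\langle h^2,T'\rangle$. The only marking in this lattice is $T'$.

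Finally, take a finite extension of the fraction field of $B/\mathfrak p$ over which the Pfaffian matrix is defined. Choose a discrete valuation ring of it dominating $B/\mathfrak p$, and enlarge this ring so that its residue field is algebraically closed.
\end{proof}

\subsection{The limit of the Pfaffian bundle}
The proof in \cite{BRS} degenerates the quartic scrolls. We degenerate the bundle $E$, whose rigidity will allow us to descend.

\begin{prop}\label{dichotomy}
Let $(X,T)$ be a marked cubic over an algebraically closed field. Then either $T=2h^2-P_1-P_2$ for two disjoint planes $P_1,P_2\subset X$, or $X$ is Pfaffian with $T=3h^2-c_2(E)$.
\end{prop}

\begin{proof}
Take $\mathcal X$ as in Proposition \ref{lift}. Both conclusions descend from $\kappa$ to $k$ by specialization, so we may assume $\kappa=k$. By Langton's theorem (\cite{La}, and \cite[Section 5]{Ma1} over a general base), the stable bundle $E(1)$ on $\mathcal X_K$ extends to an $R$-flat sheaf $\mathcal G$ whose special fiber $G_0$ is torsion free and $\mu$-semistable. We have $c_1(G_0)=0$ and $\chi(G_0(1+t))=6\binom{t+4}4$. The class $c=c_2(G_0)=2h^2-T$ satisfies $c\cdot h^2=2$ and $c^2=6$. Put $G=G_0^{**}$. Then $c=c_2(G)+Z$, where $Z\geq0$ is the $2$-cycle of $G/G_0$.

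\medskip
{\bf Step 1: the case $H^0(G)\ne0$.}
By semistability a nonzero section does not vanish on a divisor. So $c_2(G)$ is effective or zero, and $c$ is an effective class of degree $2$. An irreducible quadric has square $4$, so $c=P_1+P_2$ for two planes. The product $P_1\cdot P_2$ is $3$, $-1$, $1$ or $0$ according as the planes coincide, meet in a line, meet in a point or are disjoint. Since $6=c^2=6+2P_1\cdot P_2$, they are disjoint.

\medskip
From now on $H^0(G)=0$. Let $\Sigma\subset Y\subset X$ be general linear sections of dimensions $2$ and $3$. They are smooth, $G_Y$ is reflexive and $G_\Sigma$ is locally free. By a theorem of Maruyama \cite[Theorem 3.1]{Ma2}, valid in every characteristic, a $\mu$-semistable sheaf of rank less than the dimension remains $\mu$-semistable on a general hyperplane section. So $G_\Sigma$ is $\mu$-semistable.

\medskip
{\bf Step 2: $H^0(G_\Sigma)=0$.}
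Consider the following property of a sheaf $\F$.
\begin{itemize}
\item[(P)] $H^1(\F(t))=0$ for $t\le-2$, and multiplication by a general linear form $H^1(\F(-1))\to H^1(\F)$ is injective.
\end{itemize}
Suppose that $H^0(G_\Sigma)\ne0$. Semistability gives a sequence
$$0\to\OO_\Sigma\to G_\Sigma\to\mathcal I_\xi\to0,$$
where $\xi$ has length $c_2(G)\cdot h^2\le2$. Thus $H^1(G_\Sigma(t))\subset H^1(\mathcal I_\xi(t))$ for all $t$, and this vanishes for $t\ge1$. By Serre duality $H^1(G_\Sigma(t))=0$ for $t\le-2$. Moreover $h^1(G_\Sigma(-1))=h^1(G_\Sigma)\le1$, with equality only if $\xi$ has length $2$. In that case $H^1(\mathcal I_\xi(-1))\simeq\OO_\xi$ and $H^1(\mathcal I_\xi)=\OO_\xi/k$. Linear forms restrict onto $\OO_\xi$, and $k\subset\OO_\xi$ contains no nonzero ideal. So no nonzero element of $H^1(\mathcal I_\xi(-1))$ is killed by all linear forms. Hence $G_\Sigma$ has (P).

Property (P) passes from a hyperplane restriction $\F_H$ to a reflexive sheaf $\F$. Indeed $H^1(\F(t))=0$ for $t\ll0$, and $H^1(\F(t-1))\to H^1(\F(t))$ is onto for $t\le-2$. So these groups vanish, and $H^1(\F(-1))$ embeds in $H^1(\F_H(-1))$, compatibly with multiplication by linear forms. Thus $G_Y$ and $G$ have (P). But (P) implies that $H^0(\F)\to H^0(\F_H)$ is onto for general $H$. From $H^0(G)=0$ we get $H^0(G_Y)=0$ and then $H^0(G_\Sigma)=0$, a contradiction.

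\medskip
{\bf Step 3: $G_0(1)$ is Ulrich.}
By Step 2 and Serre duality, $H^0(G_\Sigma)=H^2(G_\Sigma)=0$. Hence
$$0\ge\chi(G_\Sigma)=2-c_2(G)\cdot h^2=\deg Z.$$
So $Z=0$ and $G_0|_\Sigma=G_\Sigma$. This bundle has no cohomology, and by duality neither has $G_\Sigma(-1)$. That is, $G_0(1)|_\Sigma$ is Ulrich.

Let $\F$ be the torsion free sheaf $G_0(1)|_Y$, with $n=3$, or $G_0(1)$, with $n=4$. Suppose that its hyperplane restriction is Ulrich. Then $H^i(\F(t))\to H^i(\F(t+1))$ is injective for $i\ge2$ and $t\ge-n$, so these groups are zero by Serre vanishing. Also $H^0(\F(t))=0$ for $t<0$. For $-n\le t\le-1$ we have $\chi(\F(t))=0$, and so $H^1(\F(t))=0$. Thus $\F$ is Ulrich. Applying this twice proves the claim.

\medskip
{\bf Step 4: the matrix can be taken alternating.}
By flatness, the linear resolution of $G_0(1)$ lifts to a presentation of $\mathcal G(1)$ by a $6\times6$ matrix $M$ of linear forms over $R$. Over $K$ this matrix is equivalent to an alternating one. So $MC$ is alternating for some $C\in GL_6(K)$. Scale $C$ so that it has entries in $R$ and its reduction $C_0$ is nonzero. Then $M_0C_0$ is alternating. The identity $M_0C_0=-C_0^{\tr}M_0^{\tr}$ gives a map $\coker M_0^{\tr}\to\coker M_0$ which is $C_0^{\tr}$ on global sections. It is a nonzero map of rank two Ulrich bundles, hence an isomorphism. So $C_0$ is invertible, and $M_0C_0$ is a Pfaffian representation of $X$ with cokernel $G_0(1)$. Its marking is $2h^2-c=T$.
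\end{proof}

\subsection{Descent to the ground field}

\begin{thm}\label{structure}
Let $(X,T)$ be a marked cubic fourfold over a field $k$. Then one of the following holds:
\begin{enumerate}
\item[\rm a)] $T=2h^2-P_1-P_2$ for a Galois stable pair of disjoint planes in $X_{k^s}$, and $X$ is rational;
\item[\rm b)] $X$ is $Q$-Hermitian for a quaternion algebra $Q$ over $k$, with $T=3h^2-c_2(E)$, and $X$ is rational over every field which splits $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions on rationality follow from Proposition \ref{classical}. For the others, apply Proposition \ref{dichotomy} over $\bar k$.

Suppose that $T=2h^2-P_1-P_2$. The normal bundle of a plane in $X$ is the kernel of a map $\OO(1)^3\to\OO(3)$ given by three conics without common zeros. These have no linear syzygy. So the scheme of planes of $X$ is \'etale, and $P_1,P_2$ are defined over $k^s$. A Galois conjugate $P$ of $P_i$ satisfies $P\cdot(P_1+P_2)=3$. Distinct planes have product at most $1$, so $P$ is $P_1$ or $P_2$. This is case a).

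Suppose now that $X_{\bar k}$ is Pfaffian with marking $T$, and put $\F=E^*$. By Lemma \ref{rigid}, the Quot scheme has a $35$-dimensional tangent space at the evaluation map $\OO^6\to\F$. The $PGL_6$-orbit of this point has the same dimension. So the orbit is a smooth open subset, and it contains a $k^s$-point. Thus $\F$ is the cokernel of a matrix $M$ over $k^s$.

The constant matrices $C$ such that $MC$ is alternating form a nonzero vector space defined over $k^s$. As in Step 4 above, it embeds in $\Hom(\coker M^{\tr},\F)$. So it is a line spanned by an invertible matrix. It follows that $\F$ has alternating presentations over $k^s$, and that any two are related by $M\mapsto c\,AMA^{\tr}$. Since $\F$ is simple, the $k^s$-points of
$$\mathbf G=(GL_6\times\mathbb G_m)/\{(\lambda,\lambda^{-2})\}$$
act simply transitively on the set of these presentations. This set is Galois stable, by Lemma \ref{rigid} and the invariance of $T$. It defines a class $\gamma\in H^1(k,\mathbf G)$.

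The central extension $1\to\mathbb G_m\to\mathbf G\to PGL_6\to1$ is the pushout of the extension $GL_6$ by $\lambda\mapsto\lambda^2$. So the image of $\gamma$ in $H^1(k,PGL_6)$ is a central simple algebra of degree $6$ whose Brauer class is killed by $2$. Its index divides $2$, so it is $M_3(Q)$ for a quaternion algebra $Q$. By Hilbert's Theorem 90 the map $H^1(k,\mathbf G)\to H^1(k,PGL_6)$ is injective. Hence $\gamma$ is the image of the class of $Q$ under
$$PGL_2\to\mathbf G,\qquad g\mapsto(\operatorname{diag}(g,g,g),(\det g)^{-1}).$$
The twist of the space of alternating matrices by this class is $H_3(Q)$. So some alternating presentation descends to a $k$-linear map $k^6\to H_3(Q)$. It is injective, because $X$ is not a cone. This is case b).
\end{proof}

\section{Hermitian cubics over a division algebra}

\subsection{Cycles over the ground field}
A smooth projective variety $X$ is \emph{universally $\CH_0$-trivial} if $\deg:\CH_0(X_K)\to\Z$ is bijective for every field $K\supset k$. Stably rational varieties have this property. A quaternion division algebra is split by a separable quadratic extension, and by no extension of odd degree. If one exists over $k$, then $k$ is infinite.

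\begin{thm}\label{criterion}
For a marked cubic fourfold $(X,T)$ over a field $k$, the following are equivalent:
\begin{enumerate}
\item[\rm a)] $T$ is the class of a $2$-cycle defined over $k$;
\item[\rm b)] $X$ is rational over an extension of $k$ of odd degree;
\item[\rm c)] $X$ is universally $\CH_0$-trivial.
\end{enumerate}
If $X$ is $Q$-Hermitian, $Q$ is a division algebra and $T=3h^2-c_2(E)$, they are also equivalent to:
\begin{enumerate}
\item[\rm d)] $S$ has a closed point of odd degree.
\end{enumerate}
\end{thm}

\begin{proof}
In case a) of Theorem \ref{structure}, and in case b) with $Q$ split, all three conditions hold. So assume that $X$ is $Q$-Hermitian with $Q$ a division algebra. Proposition \ref{classical} shows that d) implies b). If b) holds, then every $X_K$ is rational over two extensions of coprime degrees, and c) follows by taking norms. Two implications remain.

\medskip
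{\bf Step 1: a) implies d).}
Consider the $k$-scheme
$$I=\{(\omega,u,U)\;:\;U\in S,\ u\in\p(U),\ \omega(u,\cdot)=0\}\subset\p(W)\times\p_S(\U).$$
It maps to $X$, because $\omega(u,\cdot)=0$ implies $\Pf(\omega)u=0$. Pulling back to $I$ and pushing forward gives a map $\Phi:K_0(X)\to K_0(S)$. It commutes with field extensions. By Grothendieck--Riemann--Roch it preserves numerical equivalence, by which we mean numerical equivalence of Chern characters.

We compute $\Phi(E(1))$ over $\bar k$. Let $\OO(-\zeta)\subset\U$ be the tautological line bundle and let $\mathcal N=V/\U$. The scheme $I$ is the zero locus of a section of the rank four bundle $\mathcal N^*(\zeta+h)$ on an eightfold. By Lemma \ref{gamma} we have $\dim I\le4$. So $\OO_I$ has a Koszul resolution with terms $\Lambda^i\mathcal N(-i\zeta-ih)$. On $I$, the bundle $E(1)$ is an extension of $\OO(\zeta-h)$ by $\OO(h-\zeta)$. Pushing forward to $\p_S(\U)$, the first line bundle gives $0$ and the second gives $6[\OO(-\zeta)]-[\mathcal N(-2\zeta)]$. Hence
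$$\Phi(E(1))=[\mathcal N\otimes\det\U].$$

By a), there is a class $a\in K_0(X)$ of rank $2$ with $c_1(a)=0$ and $c_2(a)=2h^2-T$ numerically. The numerical class of $[E(1)]-a$ is then determined by its Hilbert polynomial $mt+n$, where $m,n\in\Z$. The linear sections of $X$ of dimensions $1$ and $0$ have Hilbert polynomials $3t$ and $3$. So $3[E(1)]$ is numerically equivalent to a class defined over $k$. Apply $\Phi$, and note that $\det\U=\OO_S(-1)$ is defined over $k$. We find that $3[\mathcal N]$, and hence $3[\U]$, is numerically equivalent to a class in $K_0(S)$. The second Chern class of the latter is a zero-cycle on $S$ of degree $3\cdot5+3\cdot14=57$.

\medskip
{\bf Step 2: an invariant of zero-cycles.}
We use a quaternionic version of the classical norm invariant of conic bundles. For a field $L\supset k$, put $D(L)=L^\times/N(Q_L^\times)$. This group is killed by $2$, and it is trivial if $Q_L$ splits. Field norms induce maps between these groups, because $N(Q_L^\times)$ is generated by the norms from the finite splitting fields \cite[Section 2.6]{GS}.

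For $\omega\in X(L)$ and $v_1,v_2\in Q_L^3$, put
$$r(\omega;v_1,v_2)=N(v_1^*\omega v_2)-\omega(v_1)\,\omega(v_2).$$
This is minus the Moore determinant of the Gram matrix. It is nonzero exactly when $v_1,v_2$ give a basis of $Q_L^3/\ker\omega$. A change of basis multiplies it by a reduced norm, and rescaling $\omega$ multiplies it by a square. So we get a well defined class $\rho(\omega)\in D(L)$. Since $k$ is infinite, near any point of $X$ we can take $v_1,v_2\in Q^3$ constant. So $\rho$ is locally represented by a unit on $X$. For $K\supset k$, extend $\rho$ to zero-cycles on $X_K$ by $x\mapsto N_{K(x)/K}\,\rho(x)$.

We claim that $\rho$ factors through $\CH_0(X_K)$. Let $C\to X_K$ be the normalization of an integral curve, and let $g\in K(C)^\times$. Let $f\in K(C)^\times$ represent $\rho$ at the generic point. At a closed point $x\in C$ write $f=f_xn$, where $f_x$ is a unit representing $\rho$ and $n\in N(Q_{K(C)}^\times)$. The tame symbol is
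$$\partial_x(f,g)=f_x(x)^{\operatorname{ord}_xg}\,\partial_x(n,g).$$
If $Q_{K(x)}$ is a division algebra, then $N$ is anisotropic over $K(x)$. So $n=\pi^{2j}N(y)$, where $\pi$ is a uniformizer and $y$ is a unit of $Q\otimes\OO_{C,x}$. Thus in all cases $\partial_x(n,g)$ is trivial in $D(K(x))$. Weil reciprocity now gives $\rho(\operatorname{div}g)=1$, as claimed.

\medskip
{\bf Step 3: c) implies a).}
Let $K=k(X)$ and let $\eta\in X(K)$ be the generic point. The algebra $Q_K$ is a division algebra, since $X$ is smooth and has points of odd degree. Fix $0\ne v\in Q^3$. The forms with $\omega(v)=0$ fill a linear subspace of $\p(W)$ of dimension at least $4$. Those with $v\in\ker\omega$ fill a linear subspace of $X$, of dimension at most $2$. Take a line in the first space which misses the second. It contains a closed point $z$ of $X_K$ of odd degree. Choosing $v_1=v$ shows that $\rho(z)=1$. By c), $z$ is rationally equivalent to $(\deg z)\eta$, and so $\rho(\eta)=1$.

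Diagonalize the form $\eta$ as $\langle a,b,0\rangle$. Then $-ab$ is a norm from $Q_K$, so $\eta$ has an isotropic vector outside its kernel. Let $k'/k$ be a separable quadratic extension splitting $Q$. On $X_{k'}$, the bundle $\mathcal B=(V\otimes\OO)/E$ has a nondegenerate alternating form with values in $\OO(1)$. The isotropic vector defines a saturated isotropic subsheaf $\mathcal L\subset\mathcal B$ of rank two. We get an exact sequence
$$0\to\mathcal L\to\mathcal B\to\mathcal L^*(1)\to\mathcal T\to0,$$
where $\mathcal T$ is supported in codimension at least two. The sum of two copies of this sequence descends to $X$. So the $2$-cycle $[\mathcal T]$ is Galois invariant, hence defined over $k$, and $c_2(\mathcal L^{\oplus2})$ is defined over $k$.

Modulo $\Z h^2$, the class $c_2$ is additive and invariant under twists. The sheaf $\mathcal L$ is reflexive of rank two, so $\mathcal L^*$ is a twist of it. Therefore
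$$T\equiv-c_2(E)\equiv c_2(\mathcal B)\equiv c_2(\mathcal L^{\oplus2})+[\mathcal T]\pmod{\Z h^2},$$
and a) follows.
\end{proof}

\subsection{Points of small odd degree}
We now turn a point of $S$ of small odd degree into a section of a pencil of Fano threefolds of genus $8$. The interpolation is modeled on Springer's theorem for quadratic forms. The two birational maps which follow are known for general data. One is the classical map between a cubic threefold and a threefold of genus $8$, see \cite{IM}. The other parametrizes a Mukai fourfold of genus $8$ with a rational point, compare \cite{KP}.

\begin{lemma}\label{residual}
Let $U\subset\Lambda\subset V$ have dimensions $2$ and $4$, and let $A$ be a space of alternating forms vanishing on $U$. Suppose that the space $A|_\Lambda$ of their restrictions maps isomorphically to $U^*\otimes(\Lambda/U)^*$. Then $\Lambda$ contains exactly one other $2$-dimensional subspace $U'$ on which $A$ vanishes. It depends rationally on the data, and $\Lambda=U\oplus U'$.
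\end{lemma}

\begin{proof}
The annihilator of $A|_\Lambda$ is a line through the point $U$ of the quadric $G(2,\Lambda)\subset\p^5$. By hypothesis this line is not in the tangent hyperplane at $U$. Take for $U'$ the residual point of intersection.
\end{proof}

\begin{prop}\label{small}
Let $X$ be a $Q$-Hermitian cubic over a field of characteristic zero. If $S$ has a closed point of degree $m\in\{3,5,7\}$, then $X$ is rational.
\end{prop}

\begin{proof}
Deform $W$ over $k[[\epsilon]]$, using algebraically independent power series as coefficients. The closed point lifts, because $S$ is smooth. By \cite{KT} it suffices to treat the fiber over $k((\epsilon))$. So we may assume that $X_{\bar k}$ is generic in $\mathcal C_{14}$, and hence lies neither in $\mathcal C_8$ nor in $\mathcal C_{12}$. Then it contains no plane. Moreover no hyperplane section is a $3\times3$ determinant of linear forms, since such cubics are limits of cubics containing a cubic scroll. By Proposition \ref{classical} we may also assume that $Q$ is a division algebra and $S(k)=\emptyset$.

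\medskip
{\bf Step 1: a pencil with a section.}
Let $L=k[t]/(p)$ be the residue field of the point, and let $u_0\in Q_L^3$ span it. Put $e=(m+1)/2$. We look for $u(t)\in Q[t]^3$ of degree at most $e$ whose class modulo $p$ lies in $u_0Q_L$. These are $2m$ right $Q$-linear conditions on $3(e+1)>2m$ unknowns, so there is a solution $u\neq0$. For $\omega\in W$ we then have
$$\omega(u(t))=p(t)\,l_\omega(t),\qquad\deg l_\omega\le1.$$
The linear map $\omega\mapsto l_\omega$ has rank two. Indeed, if it were zero, a general value of $u$ would give a $k$-point of $S$. If it had rank one, the $l_\omega$ would have a common root $t_0\in\p^1(k)$. This is a simple root of some $p\,l_\omega$, so $u(t_0)\ne0$, and we would again get a $k$-point of $S$. Note also that $u\not\equiv0$ modulo $p$, since $p$ divides no nonzero $l_\omega$. So the curve $u$ meets $S$.

Put $A_0=\{\omega\in W:l_\omega=0\}$ and $A=\{\omega\in W_{k(t)}:l_\omega(t)=0\}$. Thus $A$ is the generic hyperplane containing $A_0$. Let $Z$ and $Z_t$ be the schemes of common zeros of $A_0$ and of $A$ in $\p^2(Q)$. They contain $S$ as a transverse linear section. So they are complete intersections of dimensions $4$ and $3$, singular in codimension at least $3$, and hence geometrically integral. Let $Y=X\cap\p(A)$. The function fields of $Y$ and $Z_t$ are those of $X$ and $Z$.

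Let $U$ be the $k(t)$-point of $Z_t$ spanned by $u(t)$. We study the map $A\to\Hom(U,(V/U)^*)$ over $\overline{k(t)}$.

\medskip
{\bf Step 2: this map is injective, and its rank one locus $C\subset\p(A)$ has dimension at most one.}
Suppose that $U\subset\ker\omega$ with $\omega\neq0$. As a polynomial in a new variable $s$, the product $\omega(u(s))=p(s)l_\omega(s)$ has a double root at $s=t$. So $l_\omega=0$, and $Z$ is singular at $U$. Then $Z$ is singular along the whole curve $u$. This is absurd, since the curve meets $S$.

The locus $C$ is defined by quadrics whose ideal contains the equation of the integral cubic $Y$. So these quadrics have no common factor. If $\dim C\ge2$, then $C$ contains an integral surface of degree at most $4$. In degree $1$ or $2$, the cubic $Y$ contains a plane. In degree $3$ the surface spans $\p^4$, so it is defined by the minors of a $2\times3$ matrix, and $Y$ is determinantal. In degree $4$ it is an intersection of two quadrics $q_1,q_2$, and $Y=\{l_1q_1+l_2q_2=0\}$ contains a plane. All these cases are excluded.

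\medskip
{\bf Step 3: $Y$ is birational to $Z_t$.}
Consider the pairs $(\omega,\Lambda)$ with $\omega\in\p(A)$, $\Lambda/U\in G(2,V/U)$ and $\omega(U,\Lambda)=0$. Every $\Lambda$ occurs, since it imposes four conditions on $A$. A form $\omega\notin C$ determines a unique $\Lambda_\omega$, and a form in $C$ determines a $\p^2$ of them. By Step 2 the map $\omega\mapsto\Lambda_\omega$ is therefore dominant, and so it is generically finite.

For $\omega\notin C$, the forms $\omega'\in A$ with $\omega'(U,\Lambda_\omega)=0$ make up $A\cap\omega\End(U)$. This space is the line spanned by $\omega$ if and only if the map
$$\End(U)/\langle\mathrm{id}\rangle\to\Hom(U,(V/U)^*)/A,\qquad g\mapsto\omega g,$$
is bijective. The determinant $\Delta(\omega)$ of this map is a $3\times3$ determinant of linear forms. It is nonzero by generic finiteness. Since $Y$ is not determinantal, $\Delta$ does not vanish on $Y$.

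For general $\omega\in Y$ we have $\Lambda_\omega=U\oplus E_\omega$, and $\omega$ vanishes on this space. As $\Delta(\omega)\ne0$, Lemma \ref{residual} applies to $\Lambda_\omega$ and gives a point $U'\in Z_t$. We recover $\omega$ as the only solution in $\p(A)$ of the linear equations $\omega(U,U')=0$. So $Y$ and $Z_t$ are birational over $k(t)$, and $X$ and $Z$ are birational over $k$.

\medskip
{\bf Step 4: $Z$ is rational.}
Let $U_0\in Z(k)$ be spanned by $u(t_0)$, for general $t_0\in k$. By Step 2 and semicontinuity, the pairs $(\omega,\Lambda)$ with $\omega\in\p(A_0)$, $\Lambda\supset U_0$ and $\omega(U_0,\Lambda)=0$ form a set of dimension at most $3$. So Lemma \ref{residual} applies to $A_0$ and a general $\Lambda\supset U_0$. It gives a map $\p^1(Q)\dashrightarrow Z$ with left inverse $U'\mapsto U_0+U'$. Both varieties are integral fourfolds, so this map is birational.
\end{proof}

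\subsection{Real cubics}
The next proof uses the eigenspaces of a family of forms, in the spirit of the work of Agrachev and Lerario \cite{AL}.

\begin{thm}\label{real}
A marked cubic fourfold $X$ over $\mathbb R$ is rational if and only if $X(\mathbb R)$ is connected.
\end{thm}

\begin{proof}
The number of real components is a birational invariant of smooth projective varieties, so the condition is necessary. Assume that $X(\mathbb R)$ is connected. By Theorem \ref{structure} we may suppose that $X$ is Hermitian over Hamilton's quaternions $\mathbb H$. By Proposition \ref{classical} it suffices to show that $S(\mathbb R)\ne\emptyset$.

Choose a scalar product on $W$, and let $M$ be the preimage of $X(\mathbb R)$ in the unit sphere $\mathbb S^5$. It is connected, because $X(\mathbb R)$ is connected and nonzero in $H_4(\mathbb{RP}^5,\Z/2)$. So $M$ cuts the sphere into two connected regions, which are distinguished by the sign of $\det$ and exchanged by $\omega\mapsto-\omega$. The number of positive eigenvalues is constant on each region and changes by one across $M$. It is therefore $1$ on one region and $2$ on the other. Call their closures $D_1$ and $D_2$.

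Over $D_1$, the eigenline of the positive eigenvalue gives a section $s:D_1\to D_1\times\mathbb{HP}^2$. Over $D_2$, the sum of the eigenspaces of the nonnegative eigenvalues gives an $\mathbb{HP}^1$-bundle $P\subset D_2\times\mathbb{HP}^2$, which contains $s(M)$. By Leray--Hirsch, $H^4(P,\mathbb Q)$ is spanned by $H^4(D_2,\mathbb Q)$ and $H^4(\mathbb{HP}^2,\mathbb Q)$. The first group vanishes on $s(M)$ because $M=\partial D_2$. The second does because $s(M)=\partial s(D_1)$. So $s(M)$ bounds a rational chain in $P$. Together with $s(D_1)$, this chain forms a $5$-cycle $z$ whose projection to $\mathbb S^5$ has degree $\pm1$. On the support of $z$ we have $\omega(u)\ge0$.

Suppose that $S(\mathbb R)=\emptyset$. For $u\in\mathbb{HP}^2$ the functional $\omega\mapsto\omega(u)$ is then nonzero, and it defines a unit vector $\nu(u)\in\mathbb S^5$. On $z$, the points $\omega$ and $\nu(u)$ are never antipodal. So the projection of $z$ to $\mathbb S^5$ is homotopic to a map which factors through $\mathbb{HP}^2$. This contradicts $H_5(\mathbb{HP}^2,\mathbb Q)=0$.
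\end{proof}

\section{Some irrational marked cubic fourfolds}

We look for a surface $S$ which maps to the norm quadric of $Q$. To this end we place it on a Pl\"ucker quadric whose restriction to the span of $S$ has rank four.

\begin{thm}\label{examples}
Let $Q$ be a quaternion division algebra over a field $k$. There is a smooth $Q$-Hermitian cubic fourfold over $k$ which is not universally $\CH_0$-trivial. In particular it is not stably rational.
\end{thm}

\begin{proof}
On the Pl\"ucker space $H_3(Q)$ consider the quadratic form
$$q(\pi)=\big(\pi_{11}\pi_{22}-N(\pi_{12})\big)-\big(\pi_{11}\pi_{33}-N(\pi_{13})\big)-\big(\pi_{22}\pi_{33}-N(\pi_{23})\big).$$
It vanishes on the matrices $uu^*$. So the quadric $\mathcal Q=\{q=0\}\subset\p^{14}$ contains $\p^2(Q)$. We have $xy-xz-yz=(x-z)(y-z)-z^2$, and $N\perp-N$ is hyperbolic. Hence
$$q\simeq q_0\perp N\perp\langle-1\rangle,$$
where $q_0$ is hyperbolic of dimension $10$. In particular $\mathcal Q$ is smooth, also in characteristic $2$.

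Let $A$ be a $5$-dimensional subspace of the first summand on which $q_0$ vanishes. Let $B=A\oplus Q$ be its sum with the second summand, and let $W$ be the $6$-dimensional space of linear forms vanishing on $B$. The orthogonal of $B$ for the polar form of $q$ is the sum of $A$ and the third summand. So a hyperplane in $\p(W)$ can be tangent to $\mathcal Q$ only at a point of $\p(A)$.

\medskip
{\bf Claim:} for general $g\in SO(q)$, the space $g\p(A)$ misses $\p^2(Q)$, and $gW$ defines a smooth cubic.

\medskip
We work over $\bar k$. We use Kleiman's dimension theorem \cite{Kl}, which holds in every characteristic: two subvarieties of a homogeneous space, whose dimensions add up to less than its dimension, are disjoint after a general translation. By Witt's theorem \cite[Theorem 8.3]{EKM}, each of the five sets in the table is an orbit of $SO(q)$. Here $\pi$ is a point of $\mathcal Q$ and $\omega$ is a hyperplane of $\p^{14}$; in the last two rows $\omega$ passes through $\pi$.
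$$
\begin{array}{l|c|c|c}
\text{orbit}&\text{dimension}&\text{moving locus}&\text{fixed locus}\\ \hline
\pi&13&4&8\\
\omega\text{ not tangent to }\mathcal Q&14&5&\le8\\
\omega\text{ tangent to }\mathcal Q&13&4&\le8\\
(\pi,\omega),\ \omega\text{ not tangent to }\mathcal Q&26&12&\le13\\
(\pi,\omega),\ \omega\text{ tangent at a point }\ne\pi&25&11&\le13
\end{array}
$$
The last two columns give the dimensions of the intersections of the orbit with the following loci. In the first row, the moving locus is $\p(A)$ and the fixed one is $G(2,V)$. In the next two rows they are $\p(W)$ and the variety of alternating forms of rank $2$. In the last two rows they are $(\p(B)\cap\mathcal Q)\times\p(W)$ and the $13$-dimensional variety of pairs $(U,\omega)$ with $U\subset\ker\omega$.

In each row, a general translate of the moving locus misses the fixed one. So $g\p(A)$ misses $G(2,V)$, and $gW$ contains no form of rank $2$. Suppose that $U\in G(2,V)\cap g\p(B)$ lies in the kernel of some $\omega\in\p(gW)$. By the last two rows, $\omega$ is tangent to $\mathcal Q$ at $U$. Then $U\in g\p(A)$, which is excluded. The Claim now follows from \eqref{sing}.

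\medskip
The group $SO(q)$ is connected and semisimple, and $k$ is infinite. So its $k$-points are Zariski dense \cite[Corollary 18.3]{Bo}, and we can take $g\in SO(q)(k)$. Let $X$ be the Hermitian cubic defined by $gW$. Its K3 surface lies in $g\p(B)\cap\mathcal Q$ and misses $g\p(A)$. Projection from $g\p(A)$ gives a morphism from $S$ to the quadric $\{N=0\}\subset\p^3$. So the residue field of every closed point of $S$ splits $Q$, and has even degree. We conclude by Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of the main Theorem]
Condition (iii) says that every quaternion algebra over $k$ is split. It implies (i) by Theorem \ref{structure}, and (i) clearly implies (ii). If (iii) fails, Theorem \ref{examples} gives a marked cubic fourfold over $k$ which is not stably rational.
\end{proof}

\end{document}
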